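\documentclass[prl,twocolumn,amsfonts,amsmath,amssymb]{revtex4}
\usepackage{bm}
\newcommand{\eps}{\varepsilon}
\newcommand{\Na}{\text{Na}}

\begin{document}
\title{Decoupling of Ion Transport from Network Relaxation in Silicate
Melts: Sharp Bounds from Mode-Coupling Theory}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Numerical solutions of mode-coupling theory (MCT) show that the static
structure of a sodium silicate melt can produce fast sodium motion in a
slow network. We derive the law that governs this decoupling. For a host
with the standard two-step relaxation of MCT, we prove upper and lower
bounds on the ion memory kernel that agree up to a constant factor,
uniformly in wave number, frequency, temperature, and distance from the
localization threshold. An eigenvalue $\Lambda$ fixed by the static
structure decides whether the ion diffusivity $D$ stays finite
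($\Lambda<1$), vanishes as a fractional power of the network relaxation
time $\tau$ ($\Lambda=1$), or follows $1/\tau$ with an enhancement
$(\Lambda-1)^{-2-1/b}$, where $b$ is the von Schweidler exponent. The
conductivity does not share this decoupling: the Haven ratio of MCT grows
at least as fast as $D\tau$.
\end{abstract}

\maketitle

In an alkali silicate melt, an ion can travel many interatomic distances
before the Si--O network around it rearranges. The ions move through
alkali-rich channels, which leave a prepeak in the static structure
factors \cite{greaves85,meyer04}. Because the channels live as long as
the network, the collective sodium density relaxes slowly even though
each sodium ion is fast \cite{horbach02}.

Voigtmann and Horbach \cite{vh06} showed that the mode-coupling theory of
the glass transition (MCT) \cite{goetze09} obtains this behavior from the
partial structure factors alone. Their numerical solution for sodium
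disilicate gives a ratio of about $50$ between the coherent and the
incoherent sodium relaxation times, and the separation is lost at low
sodium content. Such a calculation does not say how large the ratio can
become, or how it depends on structure and on the distance from the
critical temperature $T_c$.

The effect was later interpreted as a precursor of a double transition
\cite{vh09}, in which small particles localize separately from the glass
transition of their host \cite{sjogren86,bosse87,voigtmann11}. Schematic
models have been analyzed near crossings of transition lines
\cite{haussmann88} and near a continuous transition inside a glass
\cite{franosch94}. Wave-number-dependent equations have been solved
numerically for porous media \cite{krakoviack09} and for small tracers in
a viscous liquid \cite{puertas26}. The closest analytical work is that of
Schnyder \textit{et al.}\ \cite{schnyder11}, who treat a \emph{frozen}
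host. They locate the localization threshold by an eigenvalue problem and
expand around it by projecting on the left eigenfunction. They find that
$D$ vanishes linearly at the threshold, where the mean-squared
displacement grows as $t^{2/3}$, or as $t^{1/2}$ with an infrared cutoff.
In the opposite limit of a tightly caged particle, $D\propto1/\tau$
\cite{fuchs98}. Neither limit describes the growth of decoupling in a
melt, where the cages decay while the ion explores them.

In this work we determine, up to constant factors, the whole crossover
between these limits for a relaxing host with any number of components.
The eigenvalue problem and the projection are taken from
Ref.~\cite{schnyder11}. We replace the expansion by an exact sum rule and
derive matching upper and lower bounds from it. They give a fractional
relation between $D$ and $\tau$, and they show when the frozen-host
exponents fail. We then bound the conductivity.

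Let $\bm S(k,t)$ be the matrix of partial dynamic structure factors,
normalized so that $\bm S(k,0)\to\bm1$ at large $k$. Let
$\bm{\mathcal C}(k)=\bm1-\bm S(k,0)^{-1}$, and let $n_\alpha$ be the
number densities. The host acts on a tagged ion only through
\begin{equation}
V(k,t)=n_\Na^{-1}
[\bm{\mathcal C}(k)\bm S(k,t)\bm{\mathcal C}(k)]_{\Na\Na}.
\end{equation}
We write $\phi(q,t)$ for the sodium-self correlator and
$\hat\phi(q,z)=\int_0^\infty e^{-zt}\phi(q,t)\,dt$, with $z$ real and
positive. The MCT equations \cite{goetze09,schnyder11} are
\begin{align}
\hat\phi(q,z)&=[z+q^2/r(q,z)]^{-1},\label{eom}\\
r(q,z)&=r_0+\int_0^\infty\!\!dt\,e^{-zt}\!\int_{q_0}^1\!\!dp\,
A[V(t)](q,p)\,p^2\phi(p,t),\label{mem}\\
A[U](q,p)&=\frac1{4\pi^2}\int_{-1}^1d\mu\,(q-p\mu)^2\,U(k),\label{A}
\end{align}
where $k^2=q^2+p^2-2qp\mu$. Wave numbers are measured in units of the
upper cutoff, and times in microscopic units. We treat both $q_0=0$ and a
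fixed lower cutoff $0<q_0<1/4$, as present in numerical work. The
short-time friction $r_0>0$ is constant; the inertia of the ion is added
later. The diffusivity is $D=1/r(0,0)$, and the mean self-relaxation time
is $\tau^s(q)=\int_0^\infty\phi\,dt=r(q,0)/q^2$.

For overdamped dynamics on any finite wave-number grid, MCT correlators
are completely monotone, i.e., superpositions of decaying exponentials
with positive semidefinite weights \cite{gs95,fv02}. We assume this
property for the host, so that $V(k,t)=\int e^{-\gamma t}\rho(k,d\gamma)$
with $\rho\ge0$. Equations (\ref{eom}) and (\ref{mem}) then read
$r=r_0+\mathcal T[r]$. Here $\mathcal T[r](q,z)$ is a positive
superposition of the values $\hat\phi(p,z+\gamma)$, and it increases with
$r$. If $k^2V(k,0)$ is bounded, the iterates starting from $r_0$ increase
and stay below $r_0+\text{const}/z$. They are Stieltjes functions, a
class closed under the map (\ref{eom}), positive shifts and
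superpositions, and pointwise limits \cite{ssv}. Their limit is therefore
a solution with completely monotone $\phi$. Our bounds hold for every
such solution. Their proof uses only that $\phi$ is positive and
decreases from $\phi(q,0)=1$.

The structural input is the plateau value $W(k)$ of $V(k,t)$ at $T_c$. It
is obtained by replacing $\bm S(k,t)$ with the critical glass form factor
$\bm F^c(k)$, which follows from the static structure without solving any
equation of motion. Near a generic transition, to leading order,
$\bm S(k,t)-\bm F^c(k)=\bm H(k)G(t)$ with positive definite $\bm H$. The
function $G$ crosses over from the critical decay $t^{-a}$ to the von
Schweidler law $-(t/\tau)^b$, with $0<a<1/2$ and $0<b\le1$
\cite{goetze09,franosch97}. We assume these laws in the following form.
Let $\chi(k)$ be the indicator function of the window $1/4\le k\le3/4$.
We require that $k^2V(k,0)\le C$, that $k^2W\le C$, that $W\ge c\chi$,
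and that for all $t\ge0$
\begin{subequations}\label{host}
\begin{align}
V(k,t)-W(k)&\ge\frac{c\chi(k)}{(1+t)^a}-h(k)\,(t/\tau)^b,\label{hosta}\\
V(k,t)-W(k)&\le\frac{h(k)}{(1+t)^a}-c\chi(k)\min\{1,(t/\tau)^b\}.
\end{align}
\end{subequations}
Here $h\ge0$ is a fixed function that is bounded on the window and has
$\int h\,d^3k<\infty$. It may diverge at $k=0$, which leaves room for
Coulomb forces and slow hydrodynamic modes. Exact factorization is not
required. A simple example is
$V=W[1+(1+t)^{-a}]\exp[-(t/\tau)^b]$. Static triplet correlations affect
the ion only through the host, so they are covered as well.

Throughout, $c$ and $C$ denote positive constants that may change from
line to line. They depend only on $a$, $b$, $q_0$, $r_0$, $h$, and the
constants in these assumptions. They do not depend on $q$, $z$, or $\tau$,
nor in any other way on $W$. We write $f\asymp g$ for $cg\le f\le Cg$.

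Let $\Lambda$ be the largest eigenvalue of the kernel $A[W]$ on
$[q_0,1]$. Put $\eps=\Lambda-1$ and $\eps_\pm=\max\{\pm\eps,0\}$. Set
$\nu=2$ if $q_0=0$ and $\nu=1$ if $q_0>0$, and define
\begin{equation}
\kappa=\min\{a,1/(1+\nu)\},\qquad\Delta(t)=\eps_++t^{-\kappa}.
\end{equation}
Finally, let the escape time $t_*$ be the unique positive root of
\begin{equation}\label{tstar}
(t_*/\tau)^b=\eps+t_*^{-\kappa}.
\end{equation}
Our main result is the following.

\emph{Let $a\ne1/(1+\nu)$. There are constants $\eps_0>0$ and $\tau_0$
such that, for all $\eps\le\eps_0$, $\tau\ge\tau_0$, $0\le q\le1$, and
$0\le z\le1$,}
\begin{equation}\label{main}
r(q,z)\asymp t\,\Delta(t)^\nu,\qquad t=\min\{1/z,t_*\}.
\end{equation}
\emph{In particular,
$1/D\asymp q^2\tau^s(q)\asymp t_*\Delta(t_*)^\nu$. For $\eps>\eps_0$ and
$\tau\ge\tau_0$, one has $r(q,0)\ge c\tau$.}

We begin the proof with three properties of the kernel (\ref{A}) for
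$U\ge0$. First, $A[U]\le\sup k^2U$, because $|q-p\mu|\le k$. Second,
\begin{equation}\label{column}
\int_0^\infty\!dq\,A[U](q,p)\le\int\!\frac{d^3k}{(2\pi)^3}\,U(k).
\end{equation}
To see this, write the left side as an integral over
$\vec q=\vec k+\vec p$. It becomes $\int d^3k\,U(k)L(p/k)/(2\pi)^3$,
where $L$ is the average of $(\vec q\cdot\vec k)^2/q^4$ over the
directions of $\vec k$. Using
$\vec q\cdot\vec k/q^2=\frac12+(k^2-p^2)/(2q^2)$, one finds the Lindhard
function
\[
L(\theta)=\frac12+\frac{1-\theta^2}{4\theta}
\ln\left|\frac{1+\theta}{1-\theta}\right|\le1 .
\]
Third, with $J=[1/3,2/3]$ and $q,p\in[0,1]$,
\begin{equation}\label{strip}
A[\chi](q,p)\ge c\quad\text{if $q\in J$ or $p\in J$.}
\end{equation}
For this, replace $\chi$ by a smaller continuous function that is
positive inside the window. As $\mu$ varies, $k$ covers $[|q-p|,q+p]$,
which meets $J$, and $q-p\mu$ vanishes for at most one $\mu$. The
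integral is thus positive and continuous on a compact set.

It follows that $A[W]$ is bounded and that its iterated kernel is at
least $c$ everywhere. By Jentzsch's theorem \cite{schaefer}, a bounded
nonnegative kernel on a finite interval with a strictly positive iterate
has a positive eigenfunction that belongs to its spectral radius. Hence
there is $\psi>0$ with
\begin{equation}\label{eigen}
\int\! dq\,\psi(q)A[W](q,p)=\Lambda\psi(p),\qquad\int\! dp\,\psi(p)=1,
\end{equation}
where the integrals now run over $[q_0,1]$. The bounds on the kernel and
its iterate give $\Lambda\psi\le C$ and $\Lambda^2\psi\ge c$. Integrating
them shows that $\Lambda\asymp1$, and therefore $\psi\asymp1$.

Next we derive the sum rule. Define
\[
y(t)=\int\! dp\,\psi(p)\,p^2\phi(p,t),\qquad
Y(z)=\int_0^\infty\! e^{-zt}y(t)\,dt,
\]
and $X(z)=zY(z)$. The function $y$ is positive and decreasing, and
$X\le1$. By Eq.~(\ref{eom}), $\int\psi r\,dp=Y+N$ with
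\begin{equation}\label{N}
N(z)=\int dp\,\psi(p)\,\frac{z\,r(p,z)^2}{p^2+z\,r(p,z)}\ge0 .
\end{equation}
Integrate Eq.~(\ref{mem}) against $\psi(q)$ and split $V$ into $W$ and
$V-W$. The first part contributes $\Lambda Y$, so that
\begin{equation}\label{sum}
N(z)=r_0+\int_0^\infty dt\,e^{-zt}\,[\eps+g(t)]\,y(t),
\end{equation}
where $g$ is defined by
\[
g(t)y(t)=\iint dq\,dp\,\psi(q)\,A[V(t)-W](q,p)\,p^2\phi(p,t).
\]
Equation (\ref{sum}) is exact. Equations (\ref{column}) and (\ref{strip})
give $\int\psi A[h]\,dq\le C\psi(p)$ and
$\int\psi A[\chi]\,dq\ge c\psi(p)$. Hence Eqs.~(\ref{host}) imply
\begin{subequations}\label{g}
\begin{align}
g(t)&\ge c(1+t)^{-a}-C(t/\tau)^b,\label{ga}\\
g(t)&\le C(1+t)^{-a}-c\min\{1,(t/\tau)^b\}.\label{gb}
\end{align}
\end{subequations}

To close the sum rule, we show that $Y$ controls all wave numbers. For
$z\le1$ we have $Y(z)\ge Y(1)\ge c$, because $r\ge r_0$. Since
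$A[V(t)]\le C$, Eq.~(\ref{mem}) gives
\begin{equation}\label{rup}
r(q,z)\le r_0+CY(z)\le CY(z),\qquad z\le1,
\end{equation}
and in particular $zr\le C$. For the converse, Eq.~(\ref{hosta}) gives
$V\ge c\chi$ up to a time $t_1=c\tau$. Since $\phi$ decreases,
$\int_0^{t_1}e^{-zt}\phi\,dt\ge(1-e^{-zt_1})\hat\phi$. Thus, for
$1/\tau\le z\le1$,
\[
r(q,z)\ge c\int dp\,A[\chi](q,p)\,p^2\hat\phi(p,z).
\]
For $q\in J$, Eq.~(\ref{strip}) turns this into $r\ge cY$. For $p\in J$
we then have $p^2\hat\phi=p^2r/(p^2+zr)\ge cY$. Applying the same
inequality again, with $p$ restricted to $J$, gives $r\ge cY$ for all
$q$. We insert these bounds in Eq.~(\ref{N}) and use
$\int_{q_0}^1X\,dp/(p^2+X)\asymp X^{1/\nu}$ for $X\le1$. The result is
\begin{equation}\label{close}
r(q,z)\asymp Y,\qquad N\asymp YX^{1/\nu},\qquad 1/\tau\le z\le1 .
\end{equation}

This range of $z$ includes $1/t_*$. Indeed, put $u=(t_*/\tau)^b$ and
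$\delta=\Delta(t_*)$. Equation (\ref{tstar}) gives
\begin{equation}\label{u}
\delta=u+\eps_-,\qquad\eps_+\le u,\qquad\eps_-\le t_*^{-\kappa}.
\end{equation}
Treating $t_*\ge\sqrt\tau$ and $t_*<\sqrt\tau$ separately, one finds
$u\le\eps_++\tau^{-\min\{\kappa,b\}/2}$. We can therefore make $u$
smaller than any given constant by the choice of $\eps_0$ and $\tau_0$.
Once $u\le\min\{1,\Lambda\}$, we have $1\le t_*\le\tau$, because
$t_*^{-\kappa}=u+1-\Lambda$.

We now prove the lower bound. Let $z=1/t$ with $1\le t\le\tau$, and
denote by $\langle\cdot\rangle$ the average over $t'$ with density
$ze^{-zt'}$. Since $y$ decreases, Chebyshev's integral inequality gives
$\langle fy\rangle\ge\langle f\rangle\langle y\rangle$ for every
decreasing $f$. We take for $f$ the right side of Eq.~(\ref{ga}). It is
convex, so $\langle f\rangle\ge f(t)$. Dividing Eq.~(\ref{sum}) by $Y$
and using Eq.~(\ref{close}), we obtain
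\[
CX^{1/\nu}\ge r_0z/X+\eps+ct^{-a}-C(t/\tau)^b .
\]
Add $X^{1/\nu}$ to both sides, and note that
$X^{1/\nu}+r_0z/X\ge cz^{1/(1+\nu)}$ for every $X>0$. Then
\begin{equation}\label{low}
CX^{1/\nu}\ge c\Delta(t)-\eps_--C(t/\tau)^b .
\end{equation}
For $t\le\eta t_*$ with $\eta<1$, Eq.~(\ref{u}) gives
$\eps_-\le\eta^\kappa\Delta(t)$ and $(t/\tau)^b\le\eta^b\Delta(t)$. For a
small constant $\eta$ the first term in Eq.~(\ref{low}) dominates, and
\begin{equation}\label{Ylow}
Y(1/t)\ge c\,t\Delta(t)^\nu .
\end{equation}
Since $Y(1/t)$ increases with $t$, $\Delta$ decreases, and $Y(1)\ge c$,
this extends to $1\le t\le t_*$ with a smaller $c$. If instead
$\eps>\eps_0$, Eq.~(\ref{low}) at $t=\eta\tau$ gives $X\ge c$ for small
$\eta$. Hence $r(q,0)\ge r(q,1/t)\ge c\tau$, as claimed.

For the upper bound, Eqs.~(\ref{sum}) and (\ref{gb}) give $N\le B$, where
\begin{align*}
B(z)&=r_0+\eps_+Y(z)+CI(z),\\
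I(z)&=\int_0^\infty\frac{e^{-zt}y(t)}{(1+t)^a}\,dt
=\int_0^\infty\frac{\gamma^{a-1}e^{-\gamma}}{\Gamma(a)}\,
Y(z+\gamma)\,d\gamma .
\end{align*}
Let $M\ge1$ be the least number such that $Y(1/t)\le Mt\Delta(t)^\nu$ for
$1\le t\le t_*$. It is finite because $X\le1$. We use this bound for
$z+\gamma\le1$, and $Y\le1$ otherwise. For $1/t_*\le z\le1$ this yields
\[
I(z)\le1+CM\Big[\eps_+^\nu z^{a-1}
+\int_0^1\gamma^{a-1}(z+\gamma)^{\kappa\nu-1}d\gamma\Big].
\]
The last integral is at most $Cz^{\kappa(1+\nu)-1}$. For $a<1/(1+\nu)$,
this follows by extending it to infinity and rescaling. For
$a>1/(1+\nu)$, it converges at $z=0$ and $\kappa(1+\nu)=1$. With $t=1/z$,
each of $1$, $\eps_+^\nu z^{a-1}$, and $z^{\kappa(1+\nu)-1}$ is at most
$t\Delta(t)^{1+\nu}$. Therefore
\begin{equation}\label{B}
B(1/t)\le CM\,t\Delta(t)^{1+\nu},\qquad1\le t\le t_* .
\end{equation}
On the other hand, $N\ge c\,tX^{1+1/\nu}$ by Eq.~(\ref{close}). Thus
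$(X/\Delta^\nu)^{1+1/\nu}\le CM$. Taking the supremum over $t$ gives
$M^{1+1/\nu}\le CM$, so $M\le C$. Together with Eqs.~(\ref{close}) and
(\ref{Ylow}), this proves Eq.~(\ref{main}) for $z\ge1/t_*$.

It remains to show that the friction stops growing beyond $t_*$. Let
$K\ge1$, and suppose that $u\le K^{-b}$. Equation (\ref{u}) gives
$\eps\le2u-\delta$. For $t\ge Kt_*$, Eq.~(\ref{gb}) then implies
\[
\eps+g(t)\le-\delta+CK^{-\kappa}\delta+(2-cK^b)u .
\]
Fix $K$ so large that the right side is at most $-\delta/2$. Then fix
$\eps_0$ and $\tau_0$ so that $u\le K^{-b}$. In Eq.~(\ref{sum}) we use
$N\ge0$, bound $e^{-zt}$ by $e^Ke^{-t/t_*}$ for $t\le Kt_*$, and let
$z\to0$. With Eq.~(\ref{B}), this gives
\[
\frac\delta2\int_{Kt_*}^\infty y\,dt\le e^KB(1/t_*)
\le Ct_*\delta^{1+\nu}.
\]
Times below $Kt_*$ contribute at most $e^KY(1/t_*)$ to $\int y\,dt$, so
$Y(0)\le Ct_*\delta^\nu$. For $z\le1/t_*$, monotonicity and
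Eq.~(\ref{rup}) give $r(q,1/t_*)\le r(q,z)\le CY(0)$. This completes the
proof.

We turn to the consequences for the separation of time scales. Equation
(\ref{tstar}) has three regimes, divided by
$\eps_\tau=\tau^{-b\kappa/(b+\kappa)}$. In order of increasing $\eps$,
the escape time is $t_*\asymp|\eps|^{-1/\kappa}$, $\tau^{b/(b+\kappa)}$,
and $\tau\eps^{1/b}$. Hence
\begin{equation}\label{law}
D\asymp\frac1{q^2\tau^s(q)}\asymp
\begin{cases}
|\eps|^{1/\kappa-\nu},&\eps\le-\eps_\tau,\\
\tau^{-\xi},&|\eps|\le\eps_\tau,\\
\tau^{-1}\eps^{-\nu-1/b},&\eps_\tau\le\eps\le\eps_0,
\end{cases}
\end{equation}
with the decoupling exponent
\begin{equation}\label{xi}
\xi=\frac{b\,(1-\nu\kappa)}{b+\kappa}\in(0,1).
\end{equation}
On cooling to $T_c$ at fixed composition, the ratio $\tau/\tau^s(q)$ thus
diverges if and only if $\Lambda\le1$. At the threshold, ideal MCT gives
a fractional relation between diffusion and structural relaxation,
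without any hopping term. Above the threshold, the ratio saturates at a
value of order $q^2\eps^{-\nu-1/b}$. For illustration, the hard-sphere
exponents $a=0.312$ and $b=0.583$ \cite{franosch97} give $\xi\approx0.24$
and $\nu+1/b\approx3.7$ without an infrared cutoff. With a cutoff they
give $0.45$ and $2.7$.

So steep a power explains how modest changes of the structure factors
with composition can create or remove a large separation of time scales.
It also shows that a large ratio at one temperature, as found in
Ref.~\cite{vh06}, does not imply that the ions stay mobile in the ideal
glass. A simple sufficient condition for $D$ to stay positive at $T_c$
follows from Eqs.~(\ref{column}) and (\ref{eigen}), which give
$\Lambda\le\int W\,d^3k/(2\pi)^3$. This integral is the variance of the
frozen part of the effective potential
$-k_BT\sum_\beta c_{\Na\beta}*\delta\rho_\beta$ acting on an ion, in
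units of $(k_BT)^2$. Here $c_{\Na\beta}$ are the direct correlation
functions and $\delta\rho_\beta$ the density fluctuations. The ions
therefore remain diffusive whenever this frozen potential has a
root-mean-square amplitude below $k_BT$.

Equation (\ref{main}) also determines the mean-squared displacement
$\delta r^2(t)$, whose transform is $6/[z^2r(0,z)]$. Since $1/(zr)$ is a
Stieltjes function \cite{ssv}, $\delta r^2$ is increasing and concave.
The ratio $\delta r^2(t')/\delta r^2(t)$ therefore lies between $1$ and
$t'/t$, which implies $\delta r^2(t)\asymp t/r(0,1/t)$. Thus
\begin{equation}
\delta r^2(t)\asymp(\eps_++t^{-\kappa})^{-\nu},\qquad1\le t\le t_*,
\end{equation}
and $\delta r^2(t)\asymp Dt$ afterwards. For $\nu=2$ and $a>1/3$, we
recover the frozen-host laws $\delta r^2\asymp t^{2/3}$ and
$D\asymp|\eps|$ of Ref.~\cite{schnyder11}. In all other cases covered
here, the critical decay of the host changes both laws, to
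$\delta r^2\asymp t^{\nu a}$ and $D\asymp|\eps|^{1/a-\nu}$. Since
$a<1/2$, this always happens in the presence of a cutoff.

The inertia of the ion does not change Eq.~(\ref{main}). Let $r>0$ solve
$r=r_0(q,z)+\mathcal T[r]$ with $c_1\le r_0(q,z)\le C_1(1+z)$. This
includes Newtonian motion with a regular damping term. Let $r_-$ and
$r_+$ be the overdamped solutions constructed above for the constant
frictions $c_1$ and $C_2=2C_1+\sup A[V(0)]$. Since $\mathcal T$ is
increasing, $r$ lies above every iterate that leads to $r_-$, so
$r\ge r_-$. Let $\mathcal T_1$ be the part of $\mathcal T$ with
$z+\gamma\le1$. The remainder is at most $\sup A[V(0)]$, because
$\hat\phi(p,z)\le1/z$. For $z\le1$ we thus have
$r\le C_2+\mathcal T_1[r]$ and $r_+\ge C_2+\mathcal T_1[r_+]$. Let
$\lambda$ be the supremum of $r/r_+$ over all $q$ and $z\in[z_0,1]$, with
$z_0>0$; both functions are bounded there. If $\lambda>1$, then
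$\mathcal T_1[\lambda r_+]\le\lambda\mathcal T_1[r_+]$ gives
$r\le\lambda r_+-(\lambda-1)C_2$, which contradicts the definition of
$\lambda$. Hence $r_-\le r\le r_+$ for $0<z\le1$, and both bounds obey
Eq.~(\ref{main}).

We finally ask whether the fast ions conduct. Kuhn \textit{et al.}\
\cite{kuhn14} gave the long-wavelength limit of the collective MCT kernel
and remarked that interdiffusion and self-diffusion might decouple. Their
remark can now be made quantitative. Assign a drift velocity $v_\alpha$
to each species. In our normalization, the $q\to0$ kernel defines the
friction form
\[
Z(v)=\int_0^\infty\!\!dt\!\int\!\frac{d^3k}{(2\pi)^3}\frac{k^2}6\,
\mathrm{tr}\big[\bm E\,\bm S(k,t)\,\bm E^T\bm S(k,t)\big],
\]
with $E_{\alpha\beta}=\mathcal C_{\alpha\beta}(k)(v_\alpha-v_\beta)$. For
charges $e_\alpha$, the dc conductivity $\sigma$ is a matrix element of
the inverse friction. Since the regular friction is nonnegative,
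\[
k_BT\sigma\le\sup_v\Big(\sum_\alpha n_\alpha e_\alpha v_\alpha\Big)^2
\Big/Z(v),
\]
where the supremum is over nonuniform $v$. Fix the composition, and
suppose that $\bm S(k,t)\ge c\bm1$ on the window for $t\le c\tau$, as is
the case for a positive definite plateau. Suppose also that all species
are connected through pairs with
$\int\chi\,\mathcal C_{\alpha\beta}^2\,d^3k\ge c$. The trace is
nonnegative everywhere, and it is at least
$c^2\,\mathrm{tr}\,\bm E\bm E^T$ where $\bm S\ge c\bm1$. Therefore
$Z(v)\ge c\tau\sum_\alpha(v_\alpha-v_\Na)^2$. Charge neutrality allows us
to replace $v_\alpha$ by $v_\alpha-v_\Na$ in the numerator. The
Cauchy--Schwarz inequality then gives $\sigma\le C/\tau$, and the Haven
ratio obeys
\begin{equation}\label{haven}
H_R=\frac{n_\Na e_\Na^2D}{k_BT\sigma}\ge c\,D\tau ,
\end{equation}
where $c$ now also depends on the densities and charges. By
Eq.~(\ref{law}), $H_R$ diverges at least as $\tau$ for $\Lambda<1$, and
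at least as $\tau^{1-\xi}$ for $\Lambda=1$. Measured Haven ratios of
sodium silicate glasses are of order one \cite{haven65}. Close to $T_c$,
standard MCT can therefore account for decoupled self-diffusion, but not
for the conduction that accompanies it.

In summary, we have obtained the structure--dynamics relation of MCT for
fast ions as an explicit law. The self-diffusion coefficient, the mean
self-relaxation time at every wave number, and the mean-squared
displacement follow, up to constant factors, from $\tau$ and three
numbers $\Lambda$, $a$, and $b$ that are fixed by the static structure.
The host enters through complete monotonicity and the bounds
(\ref{host}). These express the established asymptotic laws of MCT; they
are assumed here, and they omit the vibrational transient of a Newtonian
host. We have not evaluated $\Lambda$ or the prefactors for a particular
melt, and the marginal case $a=1/3$, $q_0=0$ is excluded. The exponents
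are those of MCT, which differ from the percolation exponents of the
Lorentz model \cite{schnyder11}. Evaluating $\Lambda$ from the structure
factors of Ref.~\cite{vh06} would show to which regime of
Eq.~(\ref{law}) each sodium silicate belongs.

\end{document}
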